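\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp rates for Gibbs sampling from de Finetti's priors]{Sharp rates of convergence for Gibbs sampling from de Finetti's almost exchangeable priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the coordinate Gibbs sampler for the density proportional to $\exp(-A^2\sum_{i<j}c_{ij}(p_i-p_j)^2)$ on $[0,1]^d$. For every connected network $C=(c_{ij})$ and large $A$, we show that the distance to equilibrium after $tdA^2$ steps is asymptotically that of a reflected Brownian motion on $[0,1]$ at time $t$, both in total variation and in Wasserstein distance. This settles two conjectures of Gerencs\'er and Ottolini and closes the gap between their bounds. When the network varies with $A$, we find a necessary and sufficient condition for this profile in total variation. For arbitrary $A$ and $C$, we prove that $O(d\log d+dA^2)$ steps suffice, and we determine the relaxation time up to universal constants and the mixing time up to a logarithmic factor.
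\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation.}
Suppose that $d$ populations have unknown success probabilities which are believed to be close, though not equal. To express this belief, de Finetti \cite{dF} proposed the prior
\begin{equation}\label{stationary}
\pi_{A,C}(dp)=\frac1Z e^{-V(p)}dp,\qquad V(p):=A^2\sum_{i<j}c_{ij}(p_i-p_j)^2,\qquad p\in[0,1]^d.
\end{equation}
The weights $c_{ij}\ge0$ record which populations are alike, and $A>0$ measures the strength of the belief. In practice \eqref{stationary} is explored with a Gibbs sampler \cite{BDH}, and one would like to know for how long to run it.

For $d=2$, Gerencs\'er \cite{Ger} proved that the total variation mixing time has order $A^2$. Gerencs\'er and Ottolini \cite{GO} treated a fixed connected network with $A$ large, in a Wasserstein distance. They showed that the distance is at least $\frac14-\delta$ up to time $m(\delta)\frac\lambda\gamma A^2$, and at most $\delta$ after time $M(\delta)dA^2$. Here $\lambda$ is the spectral gap of the random walk on the network, and $\gamma$ is the largest modulus of its non-trivial eigenvalues. They conjectured that such bounds hold in total variation, and that $\frac14$ can be replaced by $\frac12$. They also asked for the true dependence on the network (for a cycle their bounds differ by a factor $d^3$), and about growing $d$ with general $A$.

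We prove both conjectures and find the exact asymptotics, which turn out to depend on the network only through $d$. We also give estimates valid for all $d$, $A$ and $C$.

\subsection{A brief overview of related work}
Our approach is to compare the sampler with a reflected Langevin diffusion. Two recent lines of work on log-concave sampling are close to it.

Ascolani, Lavenant and Zanella \cite{ALZ} proved entropy decay for Gibbs samplers by moving one coordinate at a time along a transport map. Lemma \ref{entropy} is their argument, with the optimal map in place of a triangular one. Together with a burn-in estimate, it gives our upper bounds of the right order.

Kook and Vempala \cite{KV} bounded the spectral gap of coordinate hit-and-run in terms of a Poincar\'e constant by constructing dual certificates; see \cite{LO,Direct} for related gap estimates. Lemma \ref{green} is a duality argument of this kind. The point for us is that on a cube it compares the two Green operators with no loss of constants, so that it transfers the whole profile of convergence.

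Other borrowed tools are credited where they are used.

\subsection{Structure}
Section \ref{model} contains the definitions and the results. Section \ref{tools} collects estimates on the stationary measure, on the diffusion and on the entropy of the sampler. Section \ref{diffusive} compares the sampler with the diffusion, and the diffusion with Brownian motion. The theorems are proved in Section \ref{proofs}, and Section \ref{open} describes what remains open.

\section{Model and result}\label{model}

\subsection{The network and its parameters}
We use the normalization of \cite{GO}, but we do not require connectivity unless we say so.

\begin{hyp}
We have $d\ge2$. The matrix $C$ is symmetric and non-negative with zero diagonal, and $c_i:=\sum_jc_{ij}$ satisfies $c_i>0$ and $\sum_ic_i=1$.
\end{hyp}

Write $\pi_*:=\pi_{A,C}$, $\one:=(1,\dots,1)$ and
\[
\langle p,q\rangle:=\sum_ic_ip_iq_i,\qquad \overline p:=\langle p,\one\rangle,\qquad \hat p_i:=\frac1{c_i}\sum_jc_{ij}p_j,\qquad \Delta p:=p-\hat p,
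\]
so that $V(p)=A^2\langle p,\Delta p\rangle$. The norm $\|\cdot\|$, gradients, Lipschitz constants and the quadratic Wasserstein distance $W_2$ all refer to this inner product. Thus $(\nabla f)_i=\partial_if/c_i$, and \emph{the cube has diameter one}. The inner product and norm of $L^2(\pi_*)$ are $(\cdot,\cdot)$ and $\|\cdot\|_2$.

Two variances will appear in the results:
\[
v:=\Var_{\pi_*}(\overline p),\qquad \kappa:=\max_{\|u\|=1}\Var_{\pi_*}\langle u,p\rangle .
\]
If $C$ is connected, let $\eta$ be its Gaussian free field, with density proportional to $e^{-\langle\eta,\Delta\eta\rangle}$ on $\{\overline\eta=0\}$, and set
\[
\omega:=\E\osc(\eta),\qquad \osc(\eta):=\max_i\eta_i-\min_i\eta_i.
\]
By a theorem of Ding, Lee and Peres \cite{DLP}, $\omega^2$ is within universal constants of the cover time of the network. For instance, it has order $d\log d$ for the complete graph and $d^2$ for the cycle.

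\subsection{The Gibbs sampler and a reflected diffusion}
One step of the sampler picks $i$ uniformly and redraws $p_i$ from the density proportional to $e^{-A^2c_i(x-\hat p_i)^2}$ on $[0,1]$. Its kernel is $K=\frac1d\sum_iE_i$, where $E_i$ is conditional expectation given the coordinates other than $i$. Set
\[
d_{\TV}(k):=\sup_p\|K^k(p,\cdot)-\pi_*\|_{\TV},\qquad d_{\mathrm W}(k):=\sup_pd_\infty(K^k(p,\cdot),\pi_*),
\]
where, as in \cite{GO}, $d_\infty$ is the minimum of $\E\|p-q\|_\infty$ over couplings. By convexity, both quantities are non-increasing in $k$. Let $\tmix(\eps):=\min\{k:d_{\TV}(k)\le\eps\}$, and let $\trel$ be the inverse of the spectral gap of $K$.

Let $B$ be a standard Brownian motion for $\langle\cdot,\cdot\rangle$. Consider the reflected diffusion \cite{Tan}
\begin{equation}\label{sde}
dX=-A^2\Delta X\,dt+dB+dL,\qquad X\in[0,1]^d,
\end{equation}
where $L_i$ increases only when $X_i=0$ and decreases only when $X_i=1$. Its semigroup $P_t$ is self-adjoint on $L^2(\pi_*)$. Its generator, with Neumann boundary conditions, and its Dirichlet form are
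\[
\cL=\sum_i\cL_i,\qquad \cL_i=\frac1{2c_i}(\partial_i^2-\partial_iV\,\partial_i),\qquad \cE(f)=\frac12\int\|\nabla f\|^2d\pi_* .
\]
The operator $-\cL$ has discrete spectrum $0=\theta_0<\theta_1\le\theta_2\le\cdots$. We set
\[
\tau:=\frac1{\theta_1},\qquad D(t):=\sup_p\|P_t(p,\cdot)-\pi_*\|_{\TV},\qquad T(\eps):=\inf\{t:D(t)\le\eps\}.
\]

\subsection{Main results}
Standard Brownian motion reflected in $[0,1]$ and started at $0$ has total variation and Wasserstein distances from equilibrium equal to
\[
\Psi(t):=\int_0^1\Big|\sum_{j\ge1}e^{-\pi^2j^2t/2}\cos(\pi jx)\Big|dx,\qquad
\Phi(t):=\frac4{\pi^2}\sum_{j\text{ odd}}\frac{e^{-\pi^2j^2t/2}}{j^2}.
\]
Both are continuous and decrease strictly to $0$, from $\Psi(0+)=1$ and $\Phi(0)=\frac12$.

\begin{theorem}\label{main}
For every $\delta>0$ there is $M(\delta)$ such that, for every connected network $C$, every $A\ge M(\delta)\,\omega$ and every $k\ge\delta dA^2$,
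\[
\Big|d_{\TV}(k)-\Psi\Big(\frac k{dA^2}\Big)\Big|\le\delta,\qquad
\Big|d_{\mathrm W}(k)-\Phi\Big(\frac k{dA^2}\Big)\Big|\le\delta .
\]
\end{theorem}

Thus $\tmix(\eps)\sim\Psi^{-1}(\eps)\,dA^2$ for every fixed connected network. Since $\Phi(0)=\frac12$, the lower bound of \cite{GO} holds with $\frac12$ in place of $\frac14$, and with $d$ in place of $\lambda/\gamma$. For the cycle, the theorem applies as soon as $A\gg d$.

The next result puts no restriction on $A$ or $C$.

\begin{theorem}\label{allA}
There are universal constants $m,M>0$ such that, for every network $C$ and every $A>0$:
\begin{enumerate}
\item $d_{\TV}(k)\le de^{-k/d}+3\sqrt{dA^2/k}$ for all $k\ge1$;
\item $dA^2\tau\le\trel\le dA^2\tau+d$, and $\tau\le2/\pi^2$;
\item $2\kappa\le\tau\le8\kappa$, and
\[
m\,d\,(\log d+A^2\kappa)\le\tmix(\tfrac14)\le M\,d\,\Big(\log d+A^2\kappa\log\frac1\kappa\Big).
\]
\end{enumerate}
\end{theorem}

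We always have $\frac1{48d^2}\le\kappa\le\frac1{12}$ (Lemma \ref{static}). Hence, for bounded $d$, the mixing time has order $1+A^2$ however unequal the weights are. This covers de Finetti's example with four populations, for which the bounds in \cite{GO} were far apart. Neither mixing time bound in (3) can be improved in terms of $d$, $A$ and $\kappa$ (Remark \ref{disconnected}). Part (3) relies on a correlation inequality from the recent preprint \cite{ABBD}. The other statements do not.

Our last result gives a formula for the mixing time that is uniform over all networks, and the exact range of the Brownian profile.

\begin{theorem}\label{sharp}
\leavevmode
\begin{enumerate}
\item For all $\eps,\delta\in(0,1)$ there is $M(\eps,\delta)$ such that, for every network $C$ and every $A>0$,
\[
\big|\tmix(\eps)-d\max\{\log d,\;A^2T(\eps)\}\big|\le\delta\,dA^2+M(\eps,\delta)\,d .
\]
\item Along any sequence of pairs $(A,C)$, we have $d_{\TV}(\lfloor tdA^2\rfloor)\to\Psi(t)$ for all $t>0$ if and only if
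\[
\frac{A^2}{\log d}\to\infty\qquad\text{and}\qquad v\to\frac1{12}.
\]
In that case $\trel\sim2dA^2/\pi^2$.
\end{enumerate}
\end{theorem}

In particular, every sequence with $A^2=o(\log d)$ and $d\to\infty$ has cutoff at $d\log d$. The condition $v\to\frac1{12}$ says that the barycenter is asymptotically uniform under $\pi_*$.

Below, $M$ denotes constants that do not depend on $A$, $C$ or $d$. When we consider a sequence of pairs $(A,C)$, its index is omitted.

\section{Technical components}\label{tools}

\subsection{The stationary measure}

\begin{lemma}\label{static}
\leavevmode
\begin{enumerate}
\item We have $\frac1{48d^2}\le v\le\kappa\le\frac1{12}$ and $\E_{\pi_*}\|p-\overline p\one\|^2\le\frac1{12}-v$. If $v\to\frac1{12}$, then $\overline p$ converges in law to the uniform distribution on $[0,1]$.
\item If $C$ is connected, then $\omega^2\ge d/\pi$, and $p\sim\pi_*$ can be coupled with a uniform variable $U$ so that $\E\|p-U\one\|_\infty\le\omega/A$.
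\end{enumerate}
\end{lemma}

\begin{proof}
The measure $\pi_*$ is log-concave and invariant under $p\mapsto\one-p$. So $\overline p$ and each $p_i$ have symmetric unimodal laws on $[0,1]$. Any such law is that of
\begin{equation}\label{khinchin}
\tfrac12+R\,(U-\tfrac12),\qquad R\in[0,1]\text{ independent of a uniform }U,
\end{equation}
and has variance $\E R^2/12$. This proves the convergence statement. It also gives
\[
v\le\kappa\le\sum_ic_i\Var(p_i)\le\tfrac1{12},\qquad \E\|p-\overline p\one\|^2=\sum_ic_i\Var(p_i)-v\le\tfrac1{12}-v.
\]

The function $V$ is constant on lines parallel to $\one$. Hence $\min_ip_i=U(1-\osc(p))$, where $U$ is uniform and independent of the differences $p_i-p_j$. It follows that $v\ge\E(1-\osc(p))^2/12$. Contracting the cube about its center by the factor $1-\frac1d$ does not increase $V$, so the contracted cube has mass at least $(1-\frac1d)^d\ge\frac14$. On it $\osc(p)\le1-\frac1d$, and so $v\ge1/(48d^2)$.

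For (2), the same $U$ lies between $\min_ip_i$ and $\max_ip_i$, so $\|p-U\one\|_\infty\le\osc(p)$. The differences of $p$ have the law of those of $\eta/A$, reweighted by $(1-\osc)_+$. This weight is a non-increasing function of $\osc$, whence $\E\osc(p)\le\omega/A$. Finally, $\osc(\eta)\ge|(\Delta\eta)_i|$, the Gaussian variable $(\Delta\eta)_i$ has variance $1/(2c_i)$, and some $c_i$ is at most $1/d$.
\end{proof}

Write $H(\mu|\nu)$ for relative entropy and $H(\mu):=H(\mu|\pi_*)$. We need the following extension of the Ding--Song--Sun inequality \cite{DSS}, proved in \cite[Theorem 1.1]{ABBD}; see also \cite{Ho}. Let $Q$ be a positive definite matrix with non-positive off-diagonal entries. Let $\phi$ be even, $C^3$ and unbounded above, with $\phi'$ convex on $[0,\infty)$. Then, under the density proportional to
\[
\exp\Big(-\tfrac12x^TQx+h^Tx-\sum_i\phi(x_i)\Big),
\]
each covariance $\operatorname{Cov}(x_i,x_j)$ is largest at $h=0$. Taking $\phi(x)=(2x)^{2n}$ and $n\to\infty$ gives the same statement on a centered cube.

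The next proof follows the Gaussian decomposition method of \cite{BB,BD}.

\begin{lemma}\label{transport}
For every probability measure $\mu$ we have $W_2^2(\mu,\pi_*)\le8\kappa H(\mu)$. Moreover, $2\kappa\le\tau\le8\kappa$.
\end{lemma}

\begin{proof}
Let $s=2\kappa$, and let $Y=p+\sqrt s\,\xi$ with $\xi$ an independent standard Gaussian vector for $\langle\cdot,\cdot\rangle$. When $p\sim\pi_*$, call $\nu$ the law of $Y$, and $\pi_y\propto e^{-\|p-y\|^2/(2s)}\pi_*$ the law of $p$ given $Y=y$. When $p\sim\mu$, call these $\nu'$ and $\mu_y$. The FKG inequality, the inequality just quoted, and Griffiths' second inequality \cite{Gin} give, in this order,
\[
0\le\operatorname{Cov}_{\pi_y}(p_i,p_j)\le\operatorname{Cov}_{\pi_{\one/2}}(p_i,p_j)\le\operatorname{Cov}_{\pi_*}(p_i,p_j).
\]
Therefore the covariance operator $\Sigma_y$ of $\pi_y$ has norm at most $\kappa$, for every $y$.

By Talagrand's inequality \cite{OV}, a $b$-strongly log-concave measure satisfies $W_2^2\le\frac2bH$. This applies to $\pi_y$ with $b=1/s$. It applies to $\nu$ with $b=1/(2s)$, because $-\nabla^2\log\nu(y)=s^{-1}I-s^{-2}\Sigma_y$. The log-partition function of the exponential family $(\pi_y)$ has Hessian $s^{-2}\Sigma_y$, so
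\[
W_2^2(\pi_y,\pi_{y'})\le2sH(\pi_y|\pi_{y'})\le\frac\kappa s\|y-y'\|^2=\frac12\|y-y'\|^2 .
\]
By the chain rule, $H(\mu)=H_1+H_2$ with $H_1=H(\nu'|\nu)$ and $H_2=\int H(\mu_y|\pi_y)\,d\nu'$. Passing through the measure $\int\pi_y\,d\nu'$, we obtain
\[
W_2(\mu,\pi_*)\le\sqrt{2sH_2}+\tfrac1{\sqrt2}W_2(\nu',\nu)\le\sqrt{2sH_2}+\sqrt{2sH_1}\le\sqrt{8\kappa H(\mu)}.
\]
This inequality implies $\Var f\le4\kappa\int\|\nabla f\|^2d\pi_*$ \cite{OV}, that is, $\tau\le8\kappa$. Linear test functions give $\tau\ge2\kappa$.
\end{proof}

With a larger constant, the bound on $\tau$ also follows from the recent proofs of the Kannan--Lov\'asz--Simonovits conjecture, see \cite{BKL}.

\subsection{Couplings and needles for the diffusion}
The following facts are standard consequences of convexity. Part (2) is Wang's Harnack inequality \cite{Wang}, with the coupling proof of \cite{ATW}.

\begin{lemma}\label{diffusion}
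Let $s,t>0$.
\begin{enumerate}
\item $P_t$ preserves coordinatewise non-decreasing functions. If $f$ is Lipschitz, and $C^1$ in the open cube, then the pointwise Lipschitz constant of $P_tf$ at $x$ is at most $(P_t\|\nabla f\|^2(x))^{1/2}$.
\item For bounded $f$,
\[
(P_tf(y))^2\le e^{1/t}P_tf^2(x),\qquad |P_tf(x)-P_tf(y)|\le\|f\|_\infty\big(e^{\|x-y\|^2/t}-1\big)^{1/2}.
\]
\item $\|P_tf\|_\infty\le e^{1/(2t)}\|f\|_2$. For every probability measure $\mu$, the measure $\mu P_t$ has a density $h$ with respect to $\pi_*$, and $\|h\|_2\le e^{1/(2t)}$.
\item $D(t+s)\le(1-\frac14e^{-1/s})D(t)$, and $D(t+1)\le\frac12e^{1/2-t/\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X,Y$ solve \eqref{sde} from $x,y$ with the same $B$, and put $z=X-Y$. Where $z_i>0$, the reflections can only decrease $z_i$. Also
\[
\langle z^+,\Delta z\rangle=\sum_{i<j}c_{ij}(z_i^+-z_j^+)(z_i-z_j)\ge0.
\]
So $\|z^+\|$ is non-increasing in time, and likewise $\|z^-\|$. This proves monotonicity, and $\|X_t-Y_t\|\le\|x-y\|$.

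Now give $Y$ an extra drift of length $\|x-y\|/t$, directed towards $X$, until they meet. They meet by time $t$. By Girsanov's theorem, $P_tf(y)=\E[Rf(X_t)]$ for a variable $R$ with $\E R=1$ and $\E R^2\le e^{\|x-y\|^2/t}$. Cauchy--Schwarz gives (2). Integrating the first bound of (2) in $x$, and then using duality, gives (3). In particular $X_t$ lies in the open cube almost surely. The gradient bound in (1) then follows from the first coupling by dominated convergence as $y\to x$.

For a set $S$ with $P_s(y,S)=u$, part (2) gives
\[
P_s(y,S)-P_s(x,S)\le u-e^{-1/s}u^2\le1-\tfrac14e^{-1/s}.
\]
So $P_s$ contracts total variation by this factor. The last bound follows from (3) at time $1$ and the spectral gap.
\end{proof}

An eigenfunction $f$ of $-\cL$ with eigenvalue $\theta$ is smooth in the open cube and equals $e^\theta P_1f$. By (2) and (3),
\begin{equation}\label{eigen}
\|f\|_\infty+\operatorname{Lip}(f)\le Me^{2\theta}\|f\|_2 .
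\end{equation}

We shall also use the needle decomposition \cite[Theorem 1.2]{Kla}. If $f$ is an eigenfunction with mean zero, then $\pi_*=\int\sigma\,\mathsf q(d\sigma)$ is a mixture of probability measures $\sigma$, called needles, with $\int f\,d\sigma=0$. Each needle is a point mass, or has a log-concave density on a segment inside the open cube. If that segment has endpoints $a,b\in[0,1]^d$, the one-dimensional Payne--Weinberger inequality \cite{PW,FNT} states that
\begin{equation}\label{PW}
\pi^2\int f^2d\sigma\le\int\langle\nabla f,b-a\rangle^2d\sigma\le\int\|\nabla f\|^2d\sigma .
\end{equation}
Integrating over the needles gives
\begin{equation}\label{tau}
\tau\le2/\pi^2 .
\end{equation}

\subsection{Entropy decay from a cold start}
A point mass has infinite entropy, so we first replace it with a measure of bounded density.

\begin{lemma}\label{burnin}
For every $p$ and $k_0\ge0$ there is a probability measure $\mu\le e^{3A^2/2}\pi_*$ such that, for all $k\ge k_0$,
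\[
\|K^k(p,\cdot)-\mu K^{k-k_0}\|_{\TV}\le de^{-k/d}+2A^2e^{-k_0/d}.
\]
Moreover,
\begin{equation}\label{coupon}
d_{\TV}(k)\ge1-\tfrac1de^{k/(d-1)},\qquad\text{and}\qquad d_{\TV}(k)=1\ \text{ if }k<d.
\end{equation}
\end{lemma}

\begin{proof}
Let $p(j)$ be the chain started from $p$, and let $S_j$ be the set of coordinates not selected in the first $j$ steps. Obtain $q(k_0)$ from $p(k_0)$ by replacing the coordinates in $S_{k_0}$ with independent uniform variables. Let $\mu$ be its law.

An update of coordinate $i$ has density at most $e^{A^2c_i}$, whatever the past. Condition on the sequence of selected indices, and apply this bound at the last update of each coordinate. This shows that $\mu$ gives every box at most $e^{A^2}$ times its volume. Since $0\le V\le A^2/2$, we get $\mu\le e^{3A^2/2}\pi_*$.

After time $k_0$, update both chains at the same index and couple the new values maximally. The logarithm of the ratio of the two update densities oscillates by at most $2A^2c_i|\hat p_i-\hat q_i|$, and this also bounds their total variation distance. Until the first failure, $p(j)$ and $q(j)$ agree outside $S_j$, and so
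\[
\sum_ic_i|\hat p_i(j)-\hat q_i(j)|\le\sum_{l\in S_j}c_l.
\]
The probability that a failure ever occurs is therefore at most
\[
\frac{2A^2}d\sum_{j\ge k_0}\E\sum_{l\in S_j}c_l=2A^2\Big(1-\frac1d\Big)^{k_0}.
\]
If there is no failure and $S_k=\emptyset$, the chains agree at time $k$. Since $\E|S_k|\le de^{-k/d}$, the first claim follows.

If $S_k\ne\emptyset$, then $p(k)$ shares a coordinate with $p$, so it lies in a fixed $\pi_*$-null set. The events $\{i\in S_k\}$ are negatively correlated. Chebyshev's inequality thus gives $\mathbb P(S_k=\emptyset)\le1/\E|S_k|\le\frac1de^{k/(d-1)}$.
\end{proof}

\begin{lemma}\label{entropy}
If $\mu$ has a bounded density and $\alpha\in[0,1]$, then
\begin{equation}\label{onestep}
H(\mu K)\le H(\mu)-\frac1d\Big(\alpha H(\mu)-\alpha^2A^2W_2^2(\mu,\pi_*)\Big).
\end{equation}
If in addition $H(\mu)\le2A^2$, then $H(\mu K^l)\le4dA^2/l$ for all $l\ge1$.
\end{lemma}

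\begin{proof}
By approximation, we may assume that $\alpha<1$ and that the density of $\mu$ is smooth and positive on the closed cube. Let $F$ be the $W_2$-optimal map from $\mu$ to $\pi_*$. By Caffarelli's regularity theory \cite[Theorem 12.50]{Vil}, $F$ is a $C^1$ diffeomorphism of the open cube. Its Jacobian matrix $J$ is conjugate, by a diagonal matrix, to a symmetric positive definite one. Hence $\partial_iF_i>0$, and $\det J\le\prod_i\partial_iF_i$ by Hadamard's inequality. A change of variables gives
\[
H(\mu)=\int\big(V-V\circ F+\log\det J\big)\,d\mu .
\]

Let $\mu_i$ be the image of $\mu$ under the injective map that replaces $p_i$ with $p_i+\alpha(F_i(p)-p_i)$. Under $\mu_i$ and $\mu$, the other coordinates have the same joint law. Among all measures with this marginal, $\mu E_i$ has the least entropy. Using $\partial_i^2V=2A^2c_i$, we get
\begin{align*}
H(\mu E_i)\le H(\mu_i)=H(\mu)+\int\Big(&\alpha\,\partial_iV\,(F_i-p_i)+\alpha^2A^2c_i(F_i-p_i)^2\\
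&-\log(1-\alpha+\alpha\,\partial_iF_i)\Big)d\mu .
\end{align*}
By convexity of $V$ and concavity of the logarithm,
\[
\sum_i\partial_iV\,(F_i-p_i)\le V\circ F-V,\qquad \sum_i\log(1-\alpha+\alpha\,\partial_iF_i)\ge\alpha\log\det J.
\]
Averaging over $i$ and using the convexity of $H$ proves \eqref{onestep}.

For the last claim, use $W_2\le1$ and $\alpha=H(\mu)/(2A^2)$. This gives $H(\mu K)\le H(\mu)-H(\mu)^2/(4dA^2)$. So $1/H$ increases by at least $1/(4dA^2)$ at each step.
\end{proof}

\section{Diffusive behavior}\label{diffusive}

\subsection{Sampler vs.\ diffusion}
On the space $L^2_0$ of mean zero functions, consider the Green operators
\[
G:=\big(dA^2(I-K)\big)^{-1},\qquad G_0:=(-\cL)^{-1}.
\]
The following lemma is the core of the argument.

\begin{lemma}\label{green}
The operator $G$ is bounded, and $G_0\le G\le G_0+A^{-2}I$. Moreover, for all $k\ge1$,
\begin{equation}\label{semigroups}
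\|K^k-P_{k/(dA^2)}\|_{L^2(\pi_*)\to L^2(\pi_*)}\le\frac{Md}k .
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be a finite linear combination of the functions $\prod_i\cos(\pi n_ip_i)$, $n_i\in\mathbb N\cup\{0\}$, and denote derivatives by subscripts. On the faces $p_i\in\{0,1\}$ we have $u_i=0$, and $u_{ij}=0$ for $j\ne i$. Therefore $E_i\cL_iu=0$. Two integrations by parts, in $p_i$ and then in $p_j$, produce no boundary terms and give
\[
(\cL_iu,\cL_ju)=\frac1{4c_ic_j}\int\big(u_{ij}^2+V_{ij}u_iu_j\big)\,d\pi_* .
\]
Summing over all $i,j$ and using the convexity of $V$, we get $\|\cL u\|_2^2\ge\sum_i(4c_i^2)^{-1}\int u_{ii}^2\,d\pi_*$. Summing over $i=j$ only, and using $V_{ii}=2A^2c_i$, we then find
\[
\sum_i\|\cL_iu\|_2^2\le\|\cL u\|_2^2+A^2\cE(u).
\]
Put $f=-\cL u$, so that $\cE(u)=(f,G_0f)$. For $g\in L^2_0$ we have $(g,f)=-\sum_i(g-E_ig,\cL_iu)$, and $\sum_i\|g-E_ig\|_2^2=d\,(g,(I-K)g)$. By Cauchy--Schwarz,
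\begin{equation}\label{dual}
(g,f)^2\le dA^2\big(g,(I-K)g\big)\,\big(f,(G_0+A^{-2}I)f\big).
\end{equation}

Such functions $f$ are dense in $L^2_0$. Indeed, for any $f\in L^2_0$, the function $u=G_0f\in H^1$ is a weak Neumann solution of
\[
-\sum_i\frac{u_{ii}}{2c_i}=f-\sum_i\frac{V_iu_i}{2c_i}\in L^2.
\]
Its cosine series therefore converges in $H^2$, and $-\cL$ maps the partial sums to a sequence converging to $f$. We may thus take $f=(G_0+A^{-2}I)^{-1}g$ in \eqref{dual}. This gives $dA^2(I-K)\ge(G_0+A^{-2}I)^{-1}$, which is the upper bound on $G$.

The conditional law of $p_i$ is $2A^2c_i$-strongly log-concave on an interval. Its Poincar\'e inequality gives $\|g-E_ig\|_2^2\le(2A^2c_i)^{-1}\|\partial_ig\|_2^2$. Hence $dA^2(g,(I-K)g)\le\cE(g)$ for $g\in H^1$, and $G\ge G_0$.

Let $\varphi(x)=e^{-1/x}$ for $x>0$ and $\varphi(x)=0$ otherwise. Since $\varphi',\varphi''\in L^2(\mathbb R)$, the Fourier transform of $\varphi'$ is integrable, and
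\[
\varphi(x)=\frac1{2\pi}\int\widehat{\varphi'}(\xi)\,\frac{e^{\mathrm i\xi x}-1}{\mathrm i\xi}\,d\xi.
\]
Bounded self-adjoint operators satisfy $\|e^{\mathrm i\xi Q}-e^{\mathrm i\xi Q'}\|\le|\xi|\,\|Q-Q'\|$, so $\|\varphi(Q)-\varphi(Q')\|\le M\|Q-Q'\|$. With $t=k/(dA^2)$, on $L^2_0$,
\[
\|e^{-k(I-K)}-P_t\|=\|\varphi(G/t)-\varphi(G_0/t)\|\le\frac M{tA^2}=\frac{Md}k .
\]
Finally, $0\le K\le I$, and $|(1-x)^k-e^{-kx}|\le1/k$ on $[0,1]$.
\end{proof}

The entropy bound lets us apply this $L^2$ estimate from an arbitrary starting point.

\begin{lemma}\label{transfer}
For each $s>0$ there is a function $r_s(A)$, independent of $C$ and $d$, which tends to $0$ as $A\to\infty$ and has the following property. Let $t=k/(dA^2)\ge5s$. For every $p$ there are $t'\in[t-4s,t]$ and a probability density $h$, with $\|h\|_2\le e^{1/(2s)}$, such that
\begin{equation}\label{approx}
\|K^k(p,\cdot)-(P_{t'}h)\pi_*\|_{\TV}\le de^{-k/d}+r_s(A).
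\end{equation}
Moreover,
\begin{equation}\label{sandwich}
D(t+s)-r_s(A)\le d_{\TV}(k)\le D(t-4s)+de^{-k/d}+r_s(A).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $A$ is large in terms of $s$. Put $l=\lceil sdA^2\rceil$ and $n=k-2l$, so that $n/(dA^2)\in[t-3s,t]$. Apply Lemma \ref{burnin} with $k_0=l$, and then Lemma \ref{entropy} for $l$ steps. We obtain a measure $\mu$ with $H(\mu)\le4/s$ and
\[
\|K^k(p,\cdot)-\mu K^n\|_{\TV}\le de^{-k/d}+2A^2e^{-sA^2}.
\]
The set where $d\mu/d\pi_*>A^2$ has $\mu$-measure at most $(1+4/s)/\log A^2$. Let $\mu'$ be $\mu$ conditioned on its complement. Then $\|\mu-\mu'\|_{\TV}\le(1+4/s)/\log A^2$, and the density of $\mu'$ is at most $2A^2$. That density has $L^2$ norm at most $\sqrt2A$, so \eqref{semigroups} gives
\[
\|\mu'K^n-\mu'P_{n/(dA^2)}\|_{\TV}\le\frac M{sA}.
\]
Take $h$ to be the density of $\mu'P_s$, and $t'=n/(dA^2)-s$. By Lemma \ref{diffusion}(3), this proves \eqref{approx} and hence the upper bound in \eqref{sandwich}.

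For the lower bound, apply \eqref{semigroups} to the density of $\mu=P_s(x,\cdot)$. We get
\[
d_{\TV}(k)\ge\|\mu K^k-\pi_*\|_{\TV}\ge\|P_{t+s}(x,\cdot)-\pi_*\|_{\TV}-\frac{Me^{1/(2s)}}{sA^2}.
\]
Now take the supremum over $x$.
\end{proof}

\subsection{Collapse onto the main diagonal}
We now decide when the diffusion looks like Brownian motion on the diagonal. The first two lemmas are in the spirit of the stability theory of \cite{ASZ}.

\begin{lemma}\label{limit}
Consider a sequence along which, under $\pi_*$, $\E\|p-\overline p\one\|\to0$ and $\overline p$ converges in law to $\nu$. Let $f$ be eigenfunctions of $-\cL$ with $\|f\|_2=1$ and eigenvalues $\theta\to\theta_\infty<\infty$. Then there is a Lipschitz function $w$ such that, along a subsequence, $f(x\one)\to w(x)$ uniformly on $[0,1]$ and $\|f-w(\overline p)\|_2\to0$. If $\nu$ is absolutely continuous, then $\frac12\int(w')^2d\nu\le\theta_\infty$.
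\end{lemma}

\begin{proof}
The first claim follows from \eqref{eigen} and the Arzel\`a--Ascoli theorem. For the second, fix $s>0$ and put $\Gamma=P_s\|\nabla f\|^2$. By \eqref{eigen} and Lemma \ref{diffusion}(2), these functions are uniformly bounded and uniformly Lipschitz. Along a further subsequence $\Gamma(x\one)\to\Gamma_\infty(x)$ uniformly, and
\[
\int\Gamma_\infty\,d\nu=\lim\int\Gamma\,d\pi_*=\lim2\cE(f)=2\theta_\infty.
\]
Since $f=e^{\theta s}P_sf$, Lemma \ref{diffusion}(1) gives $|f(y\one)-f(x\one)|\le e^{\theta s}\int_x^y\Gamma(z\one)^{1/2}dz$ for $x<y$. In the limit, $(w')^2\le e^{2\theta_\infty s}\Gamma_\infty$ almost everywhere. Integrate against $\nu$ and let $s\to0$.
\end{proof}

Reflected Brownian motion with initial law $\nu$ has, at time $t$, the density
\[
g_{\nu,t}(x):=1+2\sum_{j\ge1}e^{-\pi^2j^2t/2}\cos(\pi jx)\int\cos(\pi jy)\,\nu(dy).
\]
Let $\tilde g_{\nu,t}(x):=\int_0^x(g_{\nu,t}-1)$. Then $\int_0^1|\tilde g_{\nu,t}|$ is its Wasserstein distance from the uniform law. We have
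\begin{equation}\label{folding}
\frac12\int_0^1|g_{\nu,t}-1|\le\Psi(t),\qquad \int_0^1|\tilde g_{\nu,t}|\le\Phi(t),\qquad\text{with equality for }\nu=\delta_0.
\end{equation}
Indeed, $g_{\delta_y,t}(x)$ is the average of $g_{\delta_0,t}(x-y)$ and $g_{\delta_0,t}(x+y)$, and the same holds for $\tilde g$. The functions $|g_{\delta_0,t}-1|$ and $|\tilde g_{\delta_0,t}|$ are even and $2$-periodic, so the triangle inequality reduces \eqref{folding} to $\nu=\delta_0$. In that case $\tilde g_{\delta_0,t}\ge0$ on $[0,1]$, and its series can be integrated term by term.

\begin{lemma}\label{flat}
Suppose that $v\to\frac1{12}$. Then $\tau\to2/\pi^2$. Let $h$ be probability densities with $\|h\|_2$ bounded, such that the law of $\overline p$ under $h\pi_*$ converges to $\nu$. If $t'\to t>0$, then $\|P_{t'}h-g_{\nu,t}(\overline p)\|_2\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{static}, Lemma \ref{limit} applies with the uniform law as the limit. For smooth $\psi$ we have $\cE(\psi(\overline p))=\frac12\int\psi'(\overline p)^2d\pi_*$. The min-max principle, applied to the span of the functions $\cos(\pi i\overline p)$ with $0\le i\le j$, gives $\limsup\theta_j\le\pi^2j^2/2$.

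Let $(f_j)$ be an orthonormal basis of eigenfunctions with $f_0=1$. Any subsequence has a further subsequence along which every $\theta_j$ converges and every $f_j$ has a limit $w_j$ as in Lemma \ref{limit}. The $w_j$ are orthonormal in $L^2[0,1]$, and
\[
\frac12\int_0^1(w_j')^2\le\lim\theta_j\le\frac{\pi^2j^2}2 .
\]
By induction on $j\ge1$, this forces $w_j=\pm\sqrt2\cos(\pi jx)$ and $\theta_j\to\pi^2j^2/2$. In particular $\tau\to2/\pi^2$.

Now expand $P_{t'}h=\sum_je^{-\theta_jt'}(h,f_j)f_j$. For each $j$ we have $(h,f_j)\to\int w_j\,d\nu$ and $\|f_j-w_j(\overline p)\|_2\to0$. The terms with $j\ge n$ have total norm at most $e^{-\theta_nt'}\|h\|_2$. Letting $n\to\infty$ after the limit proves the claim.
\end{proof}

The converse is a rigidity statement for \eqref{tau}. Rigidity of the Payne--Weinberger inequality is known in fixed dimension, see \cite{ABF}. We need a dimension-free version, and monotonicity provides it.

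\begin{lemma}\label{rigid}
If $\tau\to2/\pi^2$, then $v\to\frac1{12}$.
\end{lemma}

\begin{proof}
Bounded non-decreasing functions span a dense subspace of $L^2(\pi_*)$. So one of them, say $g$, has a non-zero projection on the eigenspace of $\theta_1$. This projection equals $\lim_{t\to\infty}e^{\theta_1t}P_t(g-\int g\,d\pi_*)$, so it is non-decreasing by Lemma \ref{diffusion}(1). Subtract from it its composition with $p\mapsto\one-p$, and normalize. We obtain an eigenfunction $f$ with
\[
\nabla f\ge0,\qquad f(\one-p)=-f(p),\qquad \|f\|_2=1,\qquad \int\|\nabla f\|^2d\pi_*=2\theta_1\to\pi^2 .
\]
By \eqref{eigen}, $\|f\|_\infty\le M$.

We first show that $N(p):=\|p-\overline p\one\|$ tends to $0$ in probability. Fix $\delta\in(0,1)$, and decompose $\pi_*$ into needles for $f$. Call a needle $\sigma$ good if
\[
\int\|\nabla f\|^2d\sigma<(1+\delta)\pi^2\int f^2d\sigma.
\]
Point masses are not good. By \eqref{PW}, the needles that are not good contribute at most $(2\theta_1-\pi^2)/(\delta\pi^2)\to0$ to $\|f\|_2^2$. Hence the good ones eventually have total mass at least $1/(2M^2)$.

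On a good needle with endpoints $a,b$, \eqref{PW} shows that at some point
\[
\langle\nabla f,b-a\rangle^2>\frac{\|\nabla f\|^2}{1+\delta}.
\]
Label the endpoints so that this inner product is positive. Since $\nabla f\ge0$, we get $\|(b-a)^+\|^2\ge1-\delta$. Each $(b_i-a_i)^+$ is at most $b_i$ and at most $1-a_i$. It follows that $\|\one-b\|^2\le1-\overline b\le\delta$ and $\|a\|^2\le\overline a\le\delta$. Thus $N\le\sqrt\delta$ on the whole needle, and eventually $\pi_*(N\le\sqrt\delta)\ge1/(2M^2)$.

For a log-concave probability measure $\mu$, a symmetric convex set $S$ and $r\ge1$, Gu\'edon's inequality \cite{Gue} states that $1-\mu(rS)\le(1-\mu(S))^{(r+1)/2}$. Apply it to $S=\{N\le\sqrt\delta\}$ with $r=\delta^{-1/4}$. Since $\delta$ is arbitrary, $N\to0$ in probability, and so in mean.

Pass to any subsequence along which the law of $\overline p$ converges, say to $\nu$, and let $w$ be given by Lemma \ref{limit}. Then $w(1-x)=-w(x)$ and $\int w^2d\nu=1$, so $\nu\ne\delta_{1/2}$. Being a limit of symmetric log-concave laws, $\nu$ therefore has a symmetric log-concave density. Hence $\int(w')^2d\nu\le\pi^2$, and $\nu$ has the form \eqref{khinchin} with $R>0$.

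Write $[\cdot]_r$ for the average over the interval of length $r$ centered at $\frac12$. Since $[w]_r=0$, Wirtinger's inequality gives
\[
\pi^2\ge\E\,[(w')^2]_R\ge\pi^2\,\E\,R^{-2}[w^2]_R\ge\pi^2\,\E\,[w^2]_R=\pi^2 .
\]
So equality holds throughout, and $[w^2]_R=0$ almost surely on $\{R<1\}$. Thus $\mathbb P(R=1)>0$, and the equality case of Wirtinger's inequality on $[0,1]$ makes $w$ a non-zero multiple of $\cos(\pi x)$. Then $[w^2]_r>0$ for every $r>0$, so $R=1$ almost surely. Every limit $\nu$ is therefore uniform.
\end{proof}

\section{Assembling the proofs}\label{proofs}

We begin with the bounds that hold for all parameters.

\begin{proof}[Proof of Theorem \ref{allA}]
For (1), put $y=dA^2/k$. The bound is trivial unless $k\ge2$ and $y\le\frac19$. Apply Lemma \ref{burnin} with $k_0=\lfloor k/2\rfloor\ge k/3$, then Lemma \ref{entropy} and Pinsker's inequality. We get
\[
d_{\TV}(k)\le de^{-k/d}+2A^2e^{-k/(3d)}+2\sqrt y .
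\]
The middle term is at most $6y/e\le\sqrt y$.

Part (2) follows from Lemma \ref{green} and \eqref{tau}, because $\trel=dA^2\|G\|$ and $\tau=\|G_0\|$.

In (3), the bounds on $\tau$ are in Lemma \ref{transport}. The operator $f\mapsto K^kf-\int f\,d\pi_*$ is symmetric and has norm at most $2d_{\TV}(k)$ on $L^\infty$. By interpolation, $(1-1/\trel)^k\le2d_{\TV}(k)$. Hence
\[
\tmix(\tfrac14)\ge(\trel-1)\log2\ge(2dA^2\kappa-1)\log2.
\]
By \eqref{coupon}, also $\tmix(\frac14)\ge(d-1)\log(3d/4)$. Together these give the lower bound.

For the upper bound, apply Lemma \ref{burnin} with $k_0=\lceil d(A^2\kappa+\log(24/\kappa))\rceil$, so that $2A^2e^{-k_0/d}\le\frac1{12}$. By Lemma \ref{entropy}, $\lceil dA^2\kappa\rceil$ further steps bring the entropy down to at most $4/\kappa$. Lemma \ref{transport} and \eqref{onestep}, with $\alpha=(1+16A^2\kappa)^{-1}$, give
\[
H(\mu K)\le\Big(1-\frac1{2d(1+16A^2\kappa)}\Big)H(\mu).
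\]
After $\lceil2d(1+16A^2\kappa)\log(288/\kappa)\rceil$ more steps the entropy is at most $\frac1{72}$, which contributes at most $\frac1{12}$ in total variation. Finally, $de^{-k/d}\le\frac1{12}$ once $k\ge d\log(12d)$. Since $2\le\log(1/\kappa)\le\log(48d^2)$, the number of steps used has the stated order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) By \eqref{coupon}, we always have
\[
\tmix(\eps)\ge(d-1)\log((1-\eps)d)\ge d\log d-M(\eps)d.
\]
By Lemma \ref{diffusion}(4) and \eqref{tau}, $T:=T(\eps)$ is bounded in terms of $\eps$. Put $s=\delta/8$ and $\alpha=\frac14e^{-1/s}$. Choose $A_0$ such that $r_s(A)\le\alpha\eps/2$ for $A\ge A_0$. For $A\le A_0$ the claim follows from the lower bound above and Theorem \ref{allA}(1).

Let $A\ge A_0$ and write $t=k/(dA^2)$. If $t\ge T+6s$, Lemma \ref{diffusion}(4) gives $D(t-4s)\le(1-\alpha)\eps$. If also $k\ge d\log(2d/(\alpha\eps))$, then \eqref{sandwich} gives $d_{\TV}(k)\le\eps$. This proves the upper bound on $\tmix(\eps)$.

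If $5s\le t\le T-3s$, the same lemma gives $D(t+s)\ge D(t+2s)/(1-\alpha)>(1+\alpha)\eps$. Then $d_{\TV}(k)>\eps$ by \eqref{sandwich}. Hence $\tmix(\eps)\ge(T-8s)dA^2-1$, which completes the lower bound.

(2) Suppose that $A^2/\log d\to\infty$ and $v\to\frac1{12}$. The asymptotics of $\trel$ follow from Lemma \ref{flat} and Theorem \ref{allA}(2). Fix $t>0$ and $s<\min(1,t/5)$, and let $k=\lfloor tdA^2\rfloor$. Then $de^{-k/d}\to0$.

Take any sequence of starting points $p$. By \eqref{approx} and Lemma \ref{flat}, every subsequence has a further subsequence along which
\begin{equation}\label{upperlimit}
\|K^k(p,\cdot)-g_{\nu,t'}(\overline{\,\cdot\,})\,\pi_*\|_{\TV}\to0
\end{equation}
for some $\nu$ and some $t'\ge t-4s$. Since $\overline p$ is asymptotically uniform under $\pi_*$, \eqref{folding} gives $\limsup d_{\TV}(k)\le\Psi(t-4s)$.

Next, start the chain from $\mu=\pi_*(\,\cdot\mid\overline p\le s)$, and let $\nu_s$ be uniform on $[0,s]$. The density of $\mu$ is bounded in $L^2$ along the sequence. By \eqref{semigroups} and Lemma \ref{flat},
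\begin{equation}\label{lowerlimit}
\|\mu K^k-g_{\nu_s,t}(\overline{\,\cdot\,})\,\pi_*\|_{\TV}\to0 .
\end{equation}
So $\liminf d_{\TV}(k)\ge\frac12\int_0^1|g_{\nu_s,t}-1|$. As $s\to0$, both bounds tend to $\Psi(t)$.

Conversely, suppose that the profile converges to $\Psi$. If $A^2/\log d$ were bounded along a subsequence, we could take $d$ constant or tending to infinity along it. In both cases \eqref{coupon} would give $d_{\TV}(\lfloor tdA^2\rfloor)\to1$ for small $t$, whereas $\Psi(t)<1$. Hence $A^2/\log d\to\infty$.

Testing $g_{\delta_0,t}$ against $\cos(\pi x)$ shows that $\Psi(t)\ge\frac12e^{-\pi^2t/2}$. By \eqref{sandwich} with $s=\frac15$ and Lemma \ref{diffusion}(4), for every $t>2$,
\[
\tfrac12e^{-\pi^2t/2}\le\liminf D(t-1)\le\liminf\tfrac12e^{1/2-(t-2)/\tau}.
\]
Letting $t\to\infty$ gives $\liminf\tau\ge2/\pi^2$. By \eqref{tau} and Lemma \ref{rigid}, $v\to\frac1{12}$.
\end{proof}

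\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove convergence, uniformly in $t=k/(dA^2)\ge\delta$, along any sequence of connected networks with $A/\omega\to\infty$. The distances are monotone in $k$, and the limits are continuous and vanish at infinity. So pointwise convergence in $t$ is enough.

By Lemma \ref{static}(2), $A^2/d\to\infty$ and $v\to\frac1{12}$. Theorem \ref{sharp}(2) then gives the total variation statement.

The same lemma shows that $\|p-\overline p\one\|_\infty\to0$ in probability under $\pi_*$. The functions $g_{\nu,t}$ are bounded, so this also holds under the laws of the chain in \eqref{upperlimit} and \eqref{lowerlimit}. Their $d_\infty$ distances from $\pi_*$ therefore differ by $o(1)$ from the Wasserstein distances between the laws of the barycenters. By \eqref{folding} and the convexity of $d_\infty$,
\[
\int_0^1|\tilde g_{\nu_s,t}|\le\liminf d_{\mathrm W}(k)\le\limsup d_{\mathrm W}(k)\le\Phi(t-4s).
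\]
Let $s\to0$.
\end{proof}

\begin{remark}\label{disconnected}
Fix a network whose components have total weights $w_1,\dots,w_n$. Then \eqref{sde} splits into independent diffusions. The $l$-th is the diffusion of the normalized component, with parameter $A\sqrt{w_l}$, run at speed $1/w_l$. Apply Lemma \ref{flat} to each component, and then Theorem \ref{sharp}(1). As $A\to\infty$, we find that $\tmix(\eps)/(dA^2)$ tends to the mixing time of $n$ independent reflected Brownian motions with speeds $1/w_l$. Also $\kappa\to\max_lw_l/12$.

For $n\ge2$ equal weights, this mixing time has order $(\log n)/n$. For one weight $w$ and sufficiently many equal smaller ones, it has order $w$. So both bounds in Theorem \ref{allA}(3) are attained, for arbitrarily small $\kappa$.
\end{remark}

\section{Open problems and future directions}\label{open}

\subsection{A relative error for all networks}
Theorem \ref{sharp}(1) gives the leading term of the mixing time whenever this time has order $d\log d+dA^2$ and $d+A\to\infty$. When $A^2\gg\log d$ and $\kappa\to0$, its error term dominates. In that regime we determine the relaxation time up to constants, but the mixing time only up to the factor $\log(1/\kappa)$. We do not know whether $\tmix(\frac14)$ is always within universal constants of $d\log d+dA^2T(\frac14)$.

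\subsection{Posterior distributions}
The Gaussian approximation to the posterior adds a convex diagonal quadratic form to $V$. The proofs of Lemmas \ref{entropy} and \ref{green} use only the convexity of $V$ and the values of $\partial_i^2V$, so they adapt to that setting. The symmetry about the center of the cube is lost, however, and we have not determined the limiting profiles.

\end{document}
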